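# Short-wave instability and stretching of vortex lines in the three-dimensional complex Ginzburg-Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of a straight vortex line in the complex Ginzburg-Landau equation (CGLE) is studied for large nonlinear dispersion $c$. It is proved that the line is unstable once the linear dispersion $b$ exceeds a fixed multiple of $c$, although the emitted waves are stable. The growth rate stays of order one as $c\to\infty$. For $b\gg c\gg1$ the largest growth rate at each nonzero axial wavenumber and the critical wavelength are determined asymptotically exactly. A solution of the full equation is constructed in which the line bends into a helix and lengthens. Neither a small-curvature expansion nor an instability of the two-dimensional spiral is assumed.

---

An extended medium close to the onset of uniform oscillations is described by the CGLE (see [1] for a review),

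$$\partial_tA=A-(1+ic)|A|^2A+(1+ib)\Delta A .\tag{1}$$

In three dimensions (3D) the zeros of $A$ form vortex lines. The simplest is straight, with a one-armed spiral in every cross-section. Gabbay, Ott and Guzdar [2] found that a weakly curved line has positive tension $1+b^2$. Aranson and Bishop [3] argued that for large $b$ the line nevertheless stretches. For bending perturbations $\sim e^{ipz+\lambda t}$ they derived

$$\lambda^2+\chi(\epsilon\lambda+bp^2)=0,\qquad \epsilon=1/b ,\tag{2}$$

where $\chi$ is the complex friction coefficient of the 2D acceleration instability [4]. The derivation assumes small curvature and takes $\chi$ from numerical matching.

Later, Aranson, Bishop and Kramer [5] computed the stability boundary numerically and found that the 3D instability extends beyond the 2D one. Twisted lines were studied in [6]. An appendix of [5] treats the nonlinear Schrödinger (NSE) limit $c\to\infty$, including the stability boundary, by formal perturbation theory. It gives $|\chi|\sim c^3e^{-\pi c}$, so that for $b$ proportional to $c$ the rates (2) are exponentially small. To our knowledge, no proof of the instability has been given. Existence of the spiral itself has been proved for small $|b-c|/|1+bc|$ [7,8], a range that includes all $b>c\gg1$.

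In this Letter we prove the instability in this range and show that its rate is of order one. The growing mode is a Kelvin wave [9] short enough to be trapped in the core, where the linear gain is not saturated. Let $f(r)$ be the profile of the NSE vortex,

$$f''+f'/r-f/r^2+(1-f^2)f=0,\qquad f(0)=0,\quad f(\infty)=1 .$$

Let $\phi$ be the normalized ground state of $H=-\Delta+2f^2$ in the plane. This operator is known to describe short Kelvin waves of the NSE [10,11]. Our key estimate is

$$\gamma_0\equiv\int(1-2f^2)\phi^2\,d^2r>\frac1{20}.\tag{3}$$

Put $h=(1+bc)/(1+b^2)$, which equals $(c/b)[1+o(1)]$ for $b>c\to\infty$. Let $R=1+o(1)$ be the amplitude of the emitted wave, and write the axial wavenumber as $p=kR\sqrt h$. Eigenfunctions are understood to be square integrable over the cross-section. We obtain three results.

**(I)** *For large $c$, all $b>c$ and all $k\ge1/2$, the straight line has a helical bending mode with*

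$$\operatorname{Re}\lambda=(1-h)\gamma(k)-h\beta(k)+o(1)(1+p^2),\tag{4}$$

*where $o(1)\to0$ as $c\to\infty$, uniformly in $b$ and $k$. The functions $\gamma$ and $\beta>0$, defined in Eq. (17), contain no parameters. For $k\ge2$,*

$$|\gamma(k)-\gamma_0|\le3/k^2,\qquad k^2\le\beta(k)\le k^2+\tfrac12 .\tag{5}$$

*Let $C_*$ be the infimum of $1+\beta/\gamma$ over those $k$ with $\gamma(k)>0$. For each $C>C_*$ and all sufficiently large $c$, the line is unstable for every $b\ge Cc$. The growth rate has a positive lower bound that depends only on $C$.*

The last assertions follow directly from (4). Taking $k=11$ in (5) gives the crude bound $C_*<5000$.

**(II)** *Let $c\to\infty$ and $b/c\to\infty$, at any relative rate. For fixed $p>0$ the bending mode has*

$$\operatorname{Re}\lambda\to\gamma_0-p^2 .\tag{6}$$

*Conversely, uniformly in $p\ge p_0>0$, every eigenvalue with $\operatorname{Re}\lambda\ge0$, of any azimuthal number, obeys $\operatorname{Re}\lambda\le\gamma_0-p^2+o(1)$.*

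Thus $L_c=2\pi/\sqrt{\gamma_0}<28.1$ is the exact critical axial period in this limit. A longer line is unstable, and on a shorter one no $z$-dependent mode grows.

**(III)** *For large $c$ and $b>c$ the emitted plane waves are spectrally stable. If the mode (4) has $\operatorname{Re}\lambda>0$, Eq. (1) has a solution for $t\le0$, of period $2\pi/p$ in $z$, which tends to the straight line as $t\to-\infty$. Its zero set is a single curve*

$$x+iy=d\,e^{ipz+\lambda t}+O(|d|^2e^{\nu t}),\qquad \nu>\operatorname{Re}\lambda ,\tag{7}$$

*where $d\ne0$ is small and the error bound also holds for the $z$-derivative.*

We begin with the usual similarity transformation [8,12]. Set

$$q=\frac{b-c}{1+bc},\qquad g=1-iq,\qquad \delta=\epsilon+q=\frac1{bh}\le\frac1c ,$$

so that $\epsilon=h\delta$ and $q=(1-h)\delta$. Substitute $A=Re^{i\omega t}B(R\sqrt h\,{\bf r},R^2t/\delta)$, with $R^{-2}=1+h\kappa^2$ and $\omega=-R^2(c+bh\kappa^2)$. Then

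$$\partial_tB=(\epsilon+i)\left[\Delta B+\kappa^2B+g(1-|B|^2)B\right].\tag{8}$$

The straight line is the stationary solution $B_0=F(r)e^{i\theta+i\psi(r)}$, with $\psi(0)=0$ and

$$\frac{(rF')'}{r}=\left(\frac1{r^2}+\psi'^2-\kappa^2-1+F^2\right)F,\qquad (rF^2\psi')'=qrF^2(1-F^2).\tag{9}$$

By Theorem 2.5 of [8], for small $q$ there is a number $\kappa(q)$, tending to zero with $q$, for which (9) has a solution with $F$ increasing from $0$ to $1$ and $\psi'\to\kappa$. About $f$ we use that it is unique and increasing, with $f'(0)>0$, and that $r^2(1-f^2)\to1$ and $rf'\to0$ at infinity [13].

We need the uniform limits

$$\sup|F-f|\to0,\qquad \sup|\psi'|\to0\qquad(q\to0).\tag{10}$$

Since $F$ increases, (9) gives $0\le\psi'\le qr/2$ and $\psi''\le q$. By elliptic estimates, subsequences of $F$ converge locally to bounded monotone solutions of the equation for $f$. The limit cannot vanish, because Sturm comparison with a Bessel function would then force a zero of $F$ in $0<r<5$. Hence it equals $f$, and monotonicity makes the convergence uniform.

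Now suppose that $\psi'(r_1)\ge s$, with $s>0$ fixed and $q\to0$. Then $r_1\ge2s/q$, and $\psi'\ge s/2$ on $[r_1-s/(2q),r_1]$. On this interval $F\to1$, so $(rF')'/r\ge s^2/16$. The length of the interval diverges, which is incompatible with $F'\ge0$ and $F\le1$. This proves (10).

Let us now perturb $B_0$ by $e^{i\psi}(ue^{\Theta}+\bar ve^{\bar\Theta})$, where $\Theta=ikz+(1+\epsilon^2)\Lambda t$ and $u,v$ depend on $x,y$. The growth rate in the units of Eq. (1) is $\lambda=(1+\epsilon^2)R^2\Lambda/\delta$. With $\xi=(u,v)$, $\sigma=\mathrm{diag}(1,-1)$ and $\Gamma=1-2F^2$, linearization gives

$$[S+iq\Gamma\sigma+\Lambda(\epsilon-i\sigma)]\,\xi=0,\tag{11}$$

$$S=k^2-\kappa^2-\Gamma+\begin{pmatrix}(-i\nabla+\nabla\psi)^2&gF^2e^{2i\theta}\\ \bar gF^2e^{-2i\theta}&(-i\nabla-\nabla\psi)^2\end{pmatrix}.$$

The operator $S$ is self-adjoint. Write $\Lambda=\alpha-i\Omega$ and

$$M=\|u\|^2+\|v\|^2,\qquad N=\|u\|^2-\|v\|^2,\qquad G=\int\Gamma\,(|u|^2-|v|^2).$$

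The real and imaginary parts of the scalar product of (11) with $\xi$ are

$$(\xi,S\xi)+\epsilon\alpha M=\Omega N,\qquad \frac\alpha\delta N=(1-h)G-h\Omega M .\tag{12}$$

The second identity is an exact form of the familiar rule for the shift of a Hamiltonian eigenvalue under weak dissipation [14]. The difficulty lies in the sign of $G$, which vanishes for a rigid translation of the vortex.

In order to prove (3), we first establish some inequalities for $f$. Put $\rho=f^2$, $W=1-\rho$, $m=rf'/f$ and $a=r^2W/\rho$, and let a dot denote $r\,d/dr$. Then

$$\dot\rho=2m\rho,\qquad \dot m=1-m^2-a\rho,\qquad \dot a=2a(W-m)/W .$$

We claim that for $r>0$

$$W<m\le\sqrt W,\qquad r^2W^2\le\frac4{3\sqrt3}.\tag{13}$$

The functions $D=m-W$ and $P=a-1-3W$ satisfy

$$\dot D=-\rho P+(2\rho-W-m)D,\qquad \dot P=-2aD/W+6m\rho .$$

With a positive integrating factor $I$, which behaves as $r^2$ at the origin, the first equation reads $(ID)^{\displaystyle\cdot}=-I\rho P$. Suppose that $D(r_1)\le0$. Since $ID\to0$ at the origin, $ID$ attains a nonpositive minimum on $(0,r_1]$. At that point $D\le0$ and $P\ge0$. From there on, the two equations keep $D$ negative and $P$ strictly increasing. This contradicts $P(\infty)=0$. Hence $m>W$, and $a$ decreases.

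Next, differentiation verifies the Pohozaev-type identity $\rho(1-m^2)=\int_0^\rho a\rho\,d\rho$. It shows that $2(1-m^2)/\rho$ is a weighted running average of $a$. This average exceeds $a$ and decreases to the value $2$. The second fact gives $m^2\le W$. The first gives $r^2W\le2(1-m^2)\le2(1-W^2)$. Multiplying by $W$ and maximizing over $W$ completes the proof of (13).

We now bound the ground-state energy $E_0$ of $H$ and the bottom $E_1$ of the rest of its spectrum:

$$E_0\le\frac{50}{39},\qquad E_1\ge2-\frac{16}{27\sqrt3}>1.6578 .\tag{14}$$

In particular $E_1-E_0>3/8$. By (13), $H\ge2-\Delta-Z/r$ with $Z^2=16/(3\sqrt3)$. The planar Coulomb operator $-\Delta-Z/r$ has the simple lowest level $-Z^2$, followed by $-Z^2/9$. The min-max principle gives the bound on $E_1$.

For $E_0$ we use a rational barrier, a device also employed for vortex profiles in [15]. Let $\zeta=13/(4r^2+13)$ and $f_+^2=\frac{16}{13}(1-\zeta)$. Then

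$$f_+''+f_+'/r-f_+/r^2+(1-f_+^2)f_+=-\tfrac{12}{13}\left(\zeta-\tfrac12\right)^2f_+\le0 .$$

The ratio $n=f/f_+$ therefore obeys $(rf_+^2n')'\ge rf_+^4n(n^2-1)$, which excludes a maximum above $1$, also at $r=0$. Since $n(\infty)<1$, we have $f\le f_+$. The trial function $\zeta^{3/2}$ has mean kinetic energy $6/13$ and gives $2f_+^2$ the mean value $32/39$. Their sum is $50/39$.

The main step is to compare $\phi$ with an explicit state of *the same energy*. Let $\eta=E_0/2\le25/39<2/3$ and

$$Y=(1+\eta r^2)^{-1/2},\qquad \phi_1\propto e^{-1/Y},\qquad\|\phi_1\|=1 .$$

The positive function $\phi_1$ is the ground state of $-\Delta+V_1$, with energy $E_0$, for the increasing potential

$$V_1=\eta(1-Y)(3+2Y+Y^2).$$

Using $\dot Y=-Y(1-Y^2)$ we find

$$V_1(2-V_1)-\dot V_1=\eta(1-Y)^2\left[6+9Y+8Y^2+3Y^3-\eta(3+2Y+Y^2)^2\right].$$

For $\eta\le2/3$ the bracket is at least $Y+\frac43Y^2+\frac13Y^3-\frac23Y^4>0$. On the other hand, by (13) the true potential $V=2\rho$ satisfies $\dot V>V(2-V)$. Thus $V-V_1$ can change sign only once, from negative to positive.

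The Wronskian $r(\phi'\phi_1-\phi\phi_1')$ vanishes at $0$ and at infinity, and its derivative is $r(V-V_1)\phi\phi_1$. It is therefore nonpositive, and $\phi/\phi_1$ is nonincreasing. Consequently

$$\int V\phi^2\le\int V_1\phi^2\le\int V_1\phi_1^2=\eta\left(1+\int Y^2\phi_1^2\right).\tag{15}$$

The first inequality is the variational principle for $-\Delta+V_1$. The second holds because $V_1$ increases, while $\phi^2-\phi_1^2$ has zero integral and changes sign from positive to negative. The equality uses $|\nabla\phi_1|^2=\eta(1-Y^2)\phi_1^2$. Finally, with $s=1/Y$,

$$\int Y^2\phi_1^2=\frac{4e^2}{3}\int_1^\infty e^{-2s}\frac{ds}{s}<0.482 ,$$

since this exponential integral has the tabulated value $0.048900\ldots$. The right side of (15) is thus less than $\frac{25}{39}\times1.482=0.95$, which proves (3).

No other eigenfunction of $H$ has as large a gain. Let $\langle\cdot\rangle$ denote the mean in an eigenstate of energy $E$. The virial theorem, (13) and Jensen's inequality give

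$$E=2\langle\rho(1+m)\rangle\le2\langle\rho\rangle\left(1+\sqrt{1-\langle\rho\rangle}\right).$$

If $\langle\rho\rangle\le19/40$, then $E<1.64<E_1$, so the state is $\phi$. Hence

$$\langle1-2f^2\rangle\le\gamma_0\quad\text{for every eigenfunction of }H.\tag{16}$$

Let us turn to finite $k$. Denote by $S_0$ the operator $S$ at $q=\kappa=\psi=0$, $F=f$. Then $S_0-k^2$ is the Hessian of the Ginzburg-Landau energy at the vortex, which is nonnegative [16]. Taking $v=0$ shows that $H\ge1$.

Bending modes lie in the invariant sector where $u$ and $e^{2i\theta}v$ depend only on $r$. In this sector define

$$\Omega_k=\inf_{N>0}\,(\xi,S_0\xi)/N .$$

It is concave in $k^2$, hence continuous. The trial pair $(\phi,0)$ gives $k^2\le\Omega_k\le k^2+E_0-1$.

By construction, the spectrum of $S_0-\Omega_k\sigma$ in the sector begins at zero. Its essential spectrum begins at $k^2+1-(1+\Omega_k^2)^{1/2}$, which is positive for $k\ge1/2$ by (14). So zero is an isolated eigenvalue. The off-diagonal coupling has one sign, so by the Perron-Frobenius argument this eigenvalue is simple, with $u>0>e^{2i\theta}v$. The eigenfunction is the Kelvin wave. It depends continuously on $k$ and has $N=(\xi,S_0\xi)/\Omega_k>0$. With it we define

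$$\gamma(k)=\frac1N\int(1-2f^2)(|u|^2-|v|^2),\qquad \beta(k)=\Omega_k\frac MN .\tag{17}$$

To obtain (5), normalize $\|u\|=1$ and put $E=1+\Omega_k-k^2\in[1,E_0]$. The two rows of the eigenvalue equation are

$$(H-E)u=-\rho e^{2i\theta}v,\qquad (H+2k^2+E-2)v=-\rho e^{-2i\theta}u .$$

The second gives $\|v\|\le1/(2k^2)$. By the first and (14), the part of $u$ orthogonal to $\phi$ has norm at most $4/(3k^2)$. Since $|1-2f^2|\le1$, the mean of $1-2f^2$ in the state $u$ differs from $\gamma_0$ by at most twice this norm. Including $v$ changes the mean by at most $2/(4k^4-1)$. Also $1\le M/N\le(4k^4+1)/(4k^4-1)$. For $k\ge2$ these bounds imply (5).

We can now prove (4). It suffices to treat sequences with $c\to\infty$ along which $k$ has a finite or infinite limit. We use the fact that a simple eigenvalue of an analytic Fredholm family persists, together with its eigenvector, under perturbations that are small in norm [17].

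Suppose first that the limit of $k$ is finite. By (10), the operator in (11) converges to $S_0-i\Lambda\sigma$ in norm, as a map between the Sobolev spaces $H^1$ and $H^{-1}$. In the bending sector the eigenvalue $-i\Omega_k$ is algebraically simple, because $N\neq0$. So (11) has an eigenvalue $\Lambda=-i\Omega_k+o(1)$ whose eigenfunction tends to the Kelvin wave. Inserting this eigenfunction in the exact identity (12) gives (4). No rate of convergence in (10) is needed.

If $k\to\infty$, we use the spectral parameter

$$\mu=\kappa^2-k^2-(\epsilon-i)\Lambda .$$

For bounded $\mu$, the constant term in the second row of (11) is $2k^2[1+o(1)]$. That row can be solved for $v$, with $\|v\|=O(k^{-2})\|u\|$. The remaining operator acting on $u$ converges in norm to $H-1-\mu$. Hence there is an eigenvalue with $\mu\to E_0-1$, $u\to\phi$ and $\Omega=k^2[1+o(1)]$. Equations (12) and (5) again give (4).

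In both cases elliptic regularity gives locally uniform convergence of $u$, so $u(0)\neq0$. This proves (I). Equation (6) follows because $h\to0$ and $hk^2\to p^2$.

For the converse part of (II), take any sequence of eigenfunctions with $\alpha\ge0$ and $M=1$, along which $c\to\infty$, $h\to0$ and $p\ge p_0$. Then $k\to\infty$. Since $S\ge k^2-2$, the first identity (12) gives $\Omega N\ge k^2-2$. The symmetry $(u,v,\Lambda)\to(\bar v,\bar u,\bar\Lambda)$ allows us to assume $\Omega>0$, and then $\Omega\ge k^2-2$. Pairing the second row of (11) with $v$ and taking the real part shows that $\|v\|\to0$. The second identity (12) now yields

$$\operatorname{Re}\lambda+p^2\le2\int W|u|^2-1+o(1).\tag{18}$$

Suppose that the right side tends to a number larger than $\gamma_0$ along a subsequence. The first row of (11) shows that $\operatorname{Im}\mu\to0$, that $\operatorname{Re}\mu$ is bounded below, and that $(-\Delta-\operatorname{Re}\mu-i)e^{i\psi}u$ is bounded in $L^2$.

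If $\operatorname{Re}\mu\to\infty$, let $T=(-\Delta-\operatorname{Re}\mu-i)^{-1}$. The high-energy resolvent estimate [18] states that $\|(1+r)^{-1}T(1+r)^{-1}\|\to0$. Since $TT^*=\operatorname{Im}T$ and $W=O(r^{-2})$, we get $\|W^{1/2}T\|\to0$. Thus $\int W|u|^2\to0$, a contradiction.

If $\mu$ stays bounded, then $u$ is bounded in $H^1$ and a subsequence has a weak limit $u_\infty$, with $\|u_\infty\|\le1$. Because $W$ decays, $\int W|u|^2\to\int W|u_\infty|^2$. So $u_\infty$ is a nonzero eigenfunction of $H$ with $\langle1-2f^2\rangle>\gamma_0$. This contradicts (16) and completes the proof of (II).

It remains to prove (III), for which we return to the units of Eq. (1). The emitted wave has wavevector ${\bf Q}$ with $Q^2=1-R^2\to0$. For a perturbation with wavevector ${\bf l}$, put $X=R^2+l^2$, $U=cR^2+bl^2$ and $J={\bf Q}\cdot{\bf l}$. Its growth rates are

$$-X-2ibJ\pm\sqrt{(2J+iU)^2+(1+c^2)R^4}.$$

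Their real parts are nonpositive if and only if

$$(X^2+U^2)(1-4J^2/X^2)\ge(1+c^2)R^4 .$$

For $b>c>0$ we have $U\ge cX$, and for $Q^2\le1/3$ we have $X^2-4J^2\ge R^4$. The condition therefore holds, and there is no bulk instability.

In the rotating frame, a perturbation $w$ of the line obeys $\partial_tw=\mathcal Lw+\mathcal N(w)$, where $\mathcal N$ contains quadratic and cubic terms. We work in the Sobolev space $H^4$ of functions of period $2\pi/p$ in $z$. This space is an algebra embedded in $C^2$, and $\mathcal L$ is sectorial on it.

After the phase of the spiral is removed, the coefficients of $\mathcal L$ approach at large $r$ those for a plane wave moving in the local radial direction. For $\operatorname{Re}\lambda'>0$ the plane-wave operators minus $\lambda'$ are invertible, uniformly in that direction. A partition of unity into large cells then gives

$$\|w\|_{H^2}\le{\rm const}\left(\|(\mathcal L-\lambda')w\|_{L^2}+\|w\|_{L^2(r<r_0)}\right)$$

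for some $r_0$. Thus $\mathcal L-\lambda'$ is semi-Fredholm in the right half-plane, and it is invertible for large $\lambda'$. The spectrum there consists of isolated eigenvalues, and by elliptic regularity the same is true in $H^4$.

Choose $\nu$ between $\operatorname{Re}\lambda$ and $2\operatorname{Re}\lambda$ so that no spectrum has real part $\nu$. We follow the standard construction of unstable manifolds [19]. The spectral splitting at $\nu$ provides a bounded right inverse $\mathcal G$ of $\partial_t-\mathcal L$ in the norm $\sup_{t\le0}e^{-\nu t}\|\cdot\|_{H^4}$.

Let $w_1(t)$ be the bending mode, with amplitude of order $|d|$. Because $\nu<2\operatorname{Re}\lambda$, the map $w_2\mapsto\mathcal G\mathcal N(w_1+w_2)$ is a contraction on a ball of radius $O(|d|^2)$ when $d$ is small. Its fixed point gives an exact solution $w=w_1+O(|d|^2e^{\nu t})$.

Near the axis the unperturbed field is $A_1(x+iy)+O(r^3)$, with $A_1\neq0$. Away from the axis its modulus is bounded below. By the implicit function theorem, the zero set is a single graph

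$$x+iy=-w(0,0,z,t)/A_1+O(\|w\|_{C^2}^2),$$

with the same error for the $z$-derivative. On the axis $v=0$ and $u\ne0$, so $w_1$ is proportional there to $e^{ipz+\lambda t}$. Normalizing $w_1$ accordingly gives (7) and proves (III). The length of the line per period is

$$\frac{2\pi}{p}\left\{1+\tfrac12p^2|d|^2e^{2t\operatorname{Re}\lambda}\,[1+O(|d|)]\right\}.$$

Starting this solution at an arbitrarily early time, we see that arbitrarily small perturbations lengthen the line by a fixed fraction.

In conclusion, we have proved that the straight vortex line of the CGLE is linearly and nonlinearly unstable in a region $c\ge c_0$, $b\ge Cc$. By Eq. (8), arbitrarily small gain and loss terms suffice to destabilize the NSE vortex line, as was anticipated in [3]. The mechanism is amplification of a core-bound Kelvin wave, and the friction coefficient $\chi$ does not enter. Two limitations should be stated. The constant $c_0$ is not explicit, so at the moderate values of $c$ simulated in [3,5] the instability still rests on numerical evidence. Also, our argument covers the onset of stretching, and says nothing about 2D stability or the later formation of a vortex tangle.

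---

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] M. Gabbay, E. Ott and P. N. Guzdar, Phys. Rev. Lett. **78**, 2012 (1997).

[3] I. S. Aranson and A. R. Bishop, arXiv:patt-sol/9705009; Phys. Rev. Lett. **79**, 4174 (1997).

[4] I. Aranson, L. Kramer and A. Weber, Phys. Rev. Lett. **72**, 2316 (1994).

[5] I. S. Aranson, A. R. Bishop and L. Kramer, Phys. Rev. E **57**, 5276 (1998).

[6] K. Nam, E. Ott, P. N. Guzdar and M. Gabbay, Phys. Rev. E **58**, 2580 (1998).

[7] N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981).

[8] M. Aguareles, I. Baldomá and T. M.-Seara, arXiv:2306.02191.

[9] L. P. Pitaevskii, Sov. Phys. JETP **13**, 451 (1961).

[10] P. H. Roberts, Proc. R. Soc. A **459**, 597 (2003).

[11] E. Papoutsis, N. Apfel and N. Navon, arXiv:2603.05505.

[12] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982).

[13] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré C **11**, 427 (1994); X. Chen, C. M. Elliott and T. Qi, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).

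[14] R. S. MacKay, Phys. Lett. A **155**, 266 (1991).

[15] M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang, arXiv:2608.04976.

[16] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.

[17] I. C. Gohberg and E. I. Sigal, Math. USSR Sb. **13**, 603 (1971).

[18] S. Agmon, Ann. Scuola Norm. Sup. Pisa (4) **2**, 151 (1975).

[19] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Chap. 5.
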